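\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\bigpp}{\mathop{\square}\nolimits}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{A short proof of the saturation theorem for symmetric powers}
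\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pavlov and Scholbach showed that symmetric flatness, symmetric h-monoidality,
symmetroidality, and the property of consisting of power cofibrations pass from a class
of maps to its weak saturation. We give a short, self-contained proof. One filtration
treats the pushout powers of transfinite compositions of every length, and one weakly
saturated class of commutative squares accounts for both flatness and h-monoidality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The homotopy theory of algebras over a symmetric operad, in a symmetric monoidal model
category~$\C$, depends on maps of the form
\[
  Y\otimes_{\Sigma_n}s^{\pp n}\qquad\text{and}\qquad y\pp_{\Sigma_n}s^{\pp n}.
\]
Here $s^{\pp n}$ is a pushout power of a cofibration~$s$, and the object~$Y$ and the
map~$y$ are $\Sigma_n$-equivariant. Maps of the first kind appear when a cell is attached
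to an algebra, and maps of the second kind when two operads are compared. Pavlov and
Scholbach~\cite{PS} isolated the relevant conditions on them: \emph{symmetric
h-monoidality}, \emph{symmetric flatness}, and \emph{symmetroidality}. Since
$s\mapsto s^{\pp n}$ is not a left adjoint, the usual lifting argument does not reduce
these conditions to generators. The following theorem of theirs does.

\begin{theorem}[precise form: Theorem~\ref{main}]
In a pretty small, left proper symmetric monoidal model category, symmetric h-monoidality
can be tested on generating (acyclic) cofibrations. Once it holds, symmetric flatness can
be tested on generating cofibrations. Symmetroidality and the property of being freely
powered can be tested on generators without any smallness or properness assumption.
\end{theorem}

The statements about symmetrizable cofibrations and power cofibrations go back to
Gorchinskiy and Guletski\u\i\ \cite[Theorem~5]{GG}, and versions of them were also proved
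by White \cite[Appendix~A]{White} and Pereira \cite[\S4.2]{Pereira}. These proofs, like
the one in \cite[\S4.3]{PS}, analyze a composite of \emph{two} maps by means of the poset
$\{0<1<2\}^n$. In~\cite{PS} this analysis is then extended to finite composites. Infinite
composites are reached by commuting pushout powers with filtered colimits, with the help of
a second, relative filtration. The procedure is repeated for each member of a family of
maps, and each symmetricity property is carried through it by its own argument, which for
flatness involves pasting homotopy pushouts.

We replace these steps by two observations. The first is that a composite of any length is
no harder than a composite of two maps. On a finite product of ordinals, keep adjoining
the orbit of the lexicographically first missing tuple. This gives an equivariant cell
structure on the pushout power of a whole family of transfinite compositions
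(Lemma~\ref{orbits}). The second is that nothing needs to be carried through this
filtration, because the hypotheses of the theorem say that $s^{\pp n}$ lies in a weakly
saturated class. For flatness and for both halves of h-monoidality, that class comes from
the \emph{h-squares}: the morphisms in the arrow category along which cobase change takes
weak equivalences to weak equivalences. Their weak saturation is immediate from the
definition, and no homotopy colimits occur. Two hypotheses of~\cite{PS} turn out to be
unnecessary (Remark~\ref{comparison}), while a tacit convention of that paper turns out to
be necessary (Remark~\ref{restriction}).

Both observations have precedents. Building colimits from latching maps is the standard
technique for direct categories \cite[\S5.1]{Hovey}, and \cite{Pereira,PS} apply it orbit
by orbit to $\{0<1<2\}^n$. Brun, Dundas, and Stolz~\cite{BDS} index the cells of a pushout
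product by pairs of cells, and they describe the equivariant cells in smash powers of
orthogonal spectra. The definition of an h-square is modeled on the h-cofibrations of
Batanin and Berger~\cite{BB}, and its saturation is proved as for h-cofibrations; compare
the proof of \cite[Proposition~A.2.6.13]{HTT}.

Section~\ref{sec-model} introduces h-squares, and Section~\ref{sec-pp} records two formal
properties of the pushout product. The theorem is proved in Section~\ref{sec-sym}, without
using any result of~\cite{PS}. Section~\ref{sec-app} is a supplement on the two other
principles announced in the introduction of~\cite{PS}, transfer and localization.

\section{Model categories}\label{sec-model}

This section contains the homotopy theory needed for the proof. Let $\C$ be a model
category. A class of maps is \emph{weakly saturated} if it contains the isomorphisms and
is closed under pushouts, transfinite compositions, and retracts. We write $\cof(S)$ for
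the smallest such class containing~$S$. Classes defined by a left lifting property are
weakly saturated. So are intersections of weakly saturated classes and their preimages
under cocontinuous functors.

\begin{definition}[{\cite[\S2]{PS}}]
We call $\C$ \emph{pretty small} if its underlying category has a cofibrantly generated
model structure~$\C'$ with the same weak equivalences, whose generating cofibrations are
cofibrations of~$\C$ between finitely presentable objects.
\end{definition}

We use this condition only through the following standard consequence; compare
\cite[Corollary~7.4.2]{Hovey} and \cite[\S2]{PS}.

\begin{lemma}\label{chains}
If $\C$ is pretty small and $\lambda$ is a limit ordinal, then
$\colim\colon\C^\lambda\to\C$ takes objectwise weak equivalences to weak equivalences.
\end{lemma}

\begin{proof}
We may assume $\C=\C'$. The category $\C^\lambda$ has a model structure with objectwise
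weak equivalences and fibrations \cite[Theorem~5.1.3]{Hovey}, for which $\colim$ is left
Quillen. Factor a weak equivalence as an acyclic cofibration followed by an objectwise
acyclic fibration~$(p_\alpha)$. The colimit of the first map is an acyclic cofibration.
The colimit of the second is an acyclic fibration, because any lifting problem against a
generating cofibration factors through some~$p_\alpha$.
\end{proof}

A \emph{square} is a morphism $\phi\colon a\to b$ in the arrow category $\Ar(\C)$. If
$a\colon A_0\to A_1$ and $b\colon B_0\to B_1$, its \emph{components} are the maps
$\phi_i\colon A_i\to B_i$, and its \emph{corner map} is $A_1\sqcup_{A_0}B_0\to B_1$.

\begin{definition}
A map $A\to B$ is an \emph{h-cofibration} if $-\sqcup_AB$ preserves weak equivalences
between objects under~$A$ \cite[Definition~1.1]{BB}. It is \emph{acyclic} if it is also a
weak equivalence.

A square $a\to b$ is an \emph{h-square} if, for every weak equivalence~$w$ of~$\C$ and
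every square $a\to w$, the object $w\sqcup_ab$ of $\Ar(\C)$ is a weak equivalence of~$\C$.
\end{definition}

\begin{lemma}\label{squares}\leavevmode
\begin{enumerate}[(i)]
\item\label{sq-sat} If $\C$ is pretty small, the h-squares form a weakly saturated class
in $\Ar(\C)$.
\item\label{sq-h} A map $u\colon A\to B$ is an h-cofibration if and only if
$(u,u)\colon\id_A\to\id_B$ is an h-square.
\item\label{sq-corner} The corner map of an h-square is a weak equivalence.
\item\label{sq-conv} If $\C$ is left proper, a square whose components are h-cofibrations
and whose corner map is a weak equivalence is an h-square.
\item\label{sq-cof} The squares whose corner map is an (acyclic) cofibration form a weakly
saturated class in $\Ar(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{sq-sat}): Closure under pushouts follows from
$w\sqcup_{a'}(a'\sqcup_ab)=w\sqcup_ab$. If $a'\to b'$ is a retract of $a\to b$, then
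$w\sqcup_{a'}b'$ is a retract of the pushout $w\sqcup_ab$ formed along $a\to a'\to w$.
For a cocontinuous chain $(a_\alpha)$ of h-squares, $w\sqcup_{a_0}a_\alpha$ is a weak
equivalence by induction on~$\alpha$, using Lemma~\ref{chains} at limit ordinals.

(\ref{sq-h}): A square $\id_A\to w$ amounts to a map from $A$ to the source of~$w$.

(\ref{sq-corner}): The corner map is $\id_{A_1}\sqcup_ab$.

(\ref{sq-conv}): This is a familiar argument; compare \cite[\S1]{BB} and
\cite[Lemma~2.5]{MM}. For an object $Z$ under~$A_1$, consider
\[
  c_Z\colon Z\sqcup_{A_0}B_0\to Z\sqcup_{A_1}B_1 .
\]
If $A_1\to Z$ is a cofibration, then $c_Z$ is a pushout of the corner map along a
cofibration, hence a weak equivalence. The source and target of~$c_Z$ preserve weak
equivalences in~$Z$, since the components are h-cofibrations. Factoring $A_1\to Z$ as a
cofibration followed by a weak equivalence, we see that every $c_Z$ is a weak equivalence.
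Now let $w\colon Z_0\to Z_1$ be a weak equivalence under~$a$. Then $w\sqcup_ab$ is the
weak equivalence $w\sqcup_{A_0}B_0$ followed by~$c_{Z_1}$.

(\ref{sq-cof}): Lifting problems of the corner map of~$\phi$ against $p\colon E\to E'$
are the same as lifting problems of~$\phi$ against the square $(\id_E,p)\colon\id_E\to p$,
and they have the same solutions.
\end{proof}

\section{The pushout product}\label{sec-pp}

From now on $\C$ is a symmetric monoidal model category: it is closed symmetric monoidal
and satisfies the pushout product axiom. In this section we only use that $\otimes$
preserves colimits in each variable.

Maps $f_1,\dots,f_r$ determine an $r$-cube of tensor products. Their \emph{pushout
product} $\bigpp_jf_j$ is the map to the last vertex from the colimit of the rest of the
cube. This operation is a symmetric monoidal structure on $\Ar(\C)$, and $\bigpp_jf_j$ is
invertible as soon as one $f_j$ is. The right adjoint of $f\pp-$ is the pullback hom,
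which we denote by $\langle f,-\rangle$.

\begin{lemma}\label{pushouts}
If the squares $s_j\to f_j$ are cocartesian, then so is $\bigpp_js_j\to\bigpp_jf_j$.
\end{lemma}

\begin{proof}
This is well known; see \cite[\S4]{GG}. We may change one factor at a time. So let $f$ be
the pushout of $s\colon A\to B$ along $A\to A'$, and let $g$ be a map with target~$V$.
Both the source and the target of $f\pp g$ are obtained from those of $s\pp g$ by cobase
change along $A\otimes V\to A'\otimes V$. The claim follows by cancellation of pushouts.
\end{proof}

For a diagram $X\colon P\to\C$ on a poset and a down-set (a downward closed subset)
$D\subset P$, we put $X[D]=\colim_DX$.

\begin{lemma}\label{boxes}
Let $X_j\colon P_j\to\C$ be diagrams on posets and $D_j\subset P_j$ down-sets, for
$1\le j\le r$. Put $P=\prod_jP_j$ and $X(\alpha)=\bigotimes_jX_j(\alpha_j)$. Then
\[
  \bigpp_j\bigl(X_j[D_j]\to X_j[P_j]\bigr)\;\cong\;\bigl(X[D]\to X[P]\bigr),
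  \qquad D=\{\alpha\mid\alpha_j\in D_j\text{ for some }j\},
\]
compatibly with permutations of the factors.
\end{lemma}

\begin{proof}
For $J\subset\{1,\dots,r\}$ let $D^J=\{\alpha\mid\alpha_j\in D_j\text{ for all }j\in J\}$.
This is a product of posets, so $X[D^J]$ is the tensor product of the colimits over its
factors. Thus $J\mapsto X[D^J]$ is the cube defining the left side. The $D^J$ with
$J\ne\emptyset$ are down-sets that cover~$D$ and are closed under intersection. Hence a
compatible family of cocones on them is the same as a cocone on~$D$. The resulting
isomorphism is induced by the identities of the objects~$X(\alpha)$, so it commutes with
permutations.
\end{proof}

\section{Symmetricity properties}\label{sec-sym}

After fixing notation for group actions, we recall the four properties and prove that
they pass to weak saturations.

\subsection{Finite group actions}

Let $G\C$ be the category of objects with an action of a finite group~$G$. Its colimits
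are computed in~$\C$. For $H\subset G$, let $G\cdot_H-$ be the left adjoint of
restriction. A subscript~$G$ on $\otimes$ or $\pp$ denotes coinvariants of the diagonal
action. A map $y\colon Y\to Y'$ in $G\C$ gives a cocontinuous functor
\[
  T_y\colon G\C\to\Ar(\C),\qquad A\mapsto(Y\otimes_GA\to Y'\otimes_GA).
\]
It sends a map~$u$ to a square with components $Y\otimes_Gu$ and $Y'\otimes_Gu$ and with
corner map $y\pp_Gu$. The functors $Y\otimes_G(G\cdot_H-)$ and $Y\otimes_H-$ have the same
right adjoint $\Hom(Y,-)$, naturally in~$Y$. Therefore
\begin{equation}\label{projection}
  T_y(G\cdot_H-)\cong T_{y|_H}.
\end{equation}

A \emph{projective cofibration} in $G\C$ is a map that lifts against all equivariant maps
that are acyclic fibrations in~$\C$. A \emph{projective acyclic cofibration} lifts against
all those that are fibrations in~$\C$. These are the (acyclic) cofibrations of the
projective model structure whenever it exists. Both classes are weakly saturated, and
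$G\cdot_H-$ preserves them by adjunction.

\begin{lemma}\label{external}
If $u$ and $v$ are projective (acyclic) cofibrations in $G\C$ and $H\C$, then $u\pp v$ is
one in $(G\times H)\C$.
\end{lemma}

\begin{proof}
Let $p$ be a $(G\times H)$-equivariant acyclic fibration. For each cofibration~$c$
of~$\C$, the map $\langle c,p\rangle$ is an acyclic fibration by the pushout product
axiom, so $v$ lifts against it in~$H\C$. By adjunction, $c$ lifts against the map of fixed
points $\langle v,p\rangle^H$, which is therefore an acyclic fibration. So $u$ lifts
against $\langle v,p\rangle^H$ in~$G\C$, which means that $u\pp v$ lifts against~$p$. In
the acyclic case, take $p$ to be a fibration and $c$ an acyclic cofibration.
\end{proof}

\subsection{Definitions}

A \emph{multi-index} is a nonempty list $n=(n_1,\dots,n_e)$ of positive integers. For a
family of maps $s=(s_1,\dots,s_e)$ we put
\[
  \Sigma_n=\textstyle\prod_i\Sigma_{n_i},\qquad
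  s^{\pp n}=s_1^{\pp n_1}\pp\cdots\pp s_e^{\pp n_e}.
\]
(Entries equal to zero would affect neither, so we omit them.) The notation $s\subset S$
means that every $s_i$ lies in~$S$. A multi-index $m$ \emph{refines}~$n$ if it is obtained
by replacing each~$n_i$ with a list of sum~$n_i$. In this case $\Sigma_m\subset\Sigma_n$.

Throughout, $\Y=(\Y_n)$ denotes a collection of classes of maps in the categories
$\Sigma_n\C$ such that restriction takes $\Y_n$ into~$\Y_m$ whenever $m$ refines~$n$
(see Remark~\ref{restriction}).

\begin{definition}[{\cite[\S4.2]{PS}}]
A class $S$ of maps in~$\C$ is
\begin{itemize}
\item \emph{symmetric flat with respect to~$\Y$} if every $y\pp_{\Sigma_n}s^{\pp n}$ is a
weak equivalence;
\item \emph{(acyclic) symmetric h-monoidal} if every $Y\otimes_{\Sigma_n}s^{\pp n}$ is an
(acyclic) h-cofibration;
\item \emph{(acyclic) $\Y$-symmetroidal} if every $y\pp_{\Sigma_n}s^{\pp n}$ is an
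(acyclic) cofibration.
\end{itemize}
Here $n$ ranges over all multi-indices, $s\subset S$, $y\in\Y_n$, and $Y\in\Sigma_n\C$.
A map $f$ is an \emph{(acyclic) power cofibration} if $f^{\pp n}$ is a projective
(acyclic) cofibration in $\Sigma_n\C$ for each integer $n\ge1$.

The category $\C$ is \emph{symmetric flat} if its cofibrations are symmetric flat with
respect to all equivariant maps that are weak equivalences in~$\C$. It is \emph{symmetric
h-monoidal} or \emph{$\Y$-symmetroidal} if its class of cofibrations has that property and
its class of acyclic cofibrations has the acyclic version. It is \emph{freely powered} if
its (acyclic) cofibrations are (acyclic) power cofibrations.
\end{definition}

\subsection{Weak saturation}

A property of classes of maps is \emph{stable under saturation} if it passes from $S$ to
$\cof(S)$. The next lemma is the only combinatorial step of the proof.

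\begin{lemma}\label{orbits}
Let $f=(f_1,\dots,f_e)$ be a family of transfinite compositions of maps in~$S$. Then
$f^{\pp n}$ is a transfinite composition in $\Sigma_n\C$ of isomorphisms and of pushouts
of maps $\Sigma_n\cdot_{\Sigma_m}s^{\pp m}$, where $m$ refines~$n$ and $s\subset S$.
\end{lemma}

\begin{proof}
Write $f_i$ as $X_i(0)\to X_i(\lambda_i)$ for a chain $X_i\colon[0,\lambda_i]\to\C$ such
that
\[
  \ell_i(\gamma)\colon\colim_{\delta<\gamma}X_i(\delta)\to X_i(\gamma)
\]
lies in~$S$ for successor ordinals~$\gamma$ and is invertible for limit
ordinals~$\gamma>0$. Give $P=\prod_i[0,\lambda_i]^{n_i}$ the product order and put
$X(\alpha)=\bigotimes_{i,j}X_i(\alpha_{ij})$. The group $\Sigma_n$ permutes coordinates
and tensor factors, so it acts on $X[D]$ for every invariant down-set~$D$. Let $D_0$ be
the set of tuples with a zero entry. Lemma~\ref{boxes}, applied to
$\{0\}\subset[0,\lambda_i]$ and to $[0,\alpha_{ij})\subset[0,\alpha_{ij}]$, gives
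\[
  f^{\pp n}\cong\bigl(X[D_0]\to X[P]\bigr),\qquad
  \ell(\alpha):=\bigl(X[P_{<\alpha}]\to X(\alpha)\bigr)
  \cong\bigpp_{i,j}\ell_i(\alpha_{ij}).
\]

Let $D$ be an invariant down-set with $D_0\subset D\ne P$. Let $\alpha$ be the
lexicographically first element of $P\setminus D$, and let $O$ be its orbit. Then $\alpha$
is minimal in $P\setminus D$, and by invariance so is every element of~$O$. Hence
$D\cup O$ is an invariant down-set. Moreover, extending a cocone from $D$ to $D\cup O$
amounts to choosing, independently for each $\beta\in O$, an extension
along~$\ell(\beta)$. In other words, $X[D]\to X[D\cup O]$ is a pushout of
$\coprod_{\beta\in O}\ell(\beta)$, along the equivariant map induced by the inclusions
$P_{<\beta}\subset D$.

Since $\alpha$ comes first in its orbit, each block $(\alpha_{i1},\dots,\alpha_{in_i})$ is
nondecreasing. Its stabilizer is therefore $\Sigma_m$, where $m$ lists, block by block,
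the multiplicities of the distinct entries. Thus
\[
  \textstyle\coprod_{\beta\in O}\ell(\beta)\cong\Sigma_n\cdot_{\Sigma_m}\ell(\alpha).
\]
No entry of~$\alpha$ is zero. If some entry is a limit ordinal, then $\ell(\alpha)$ is
invertible. Otherwise $\ell(\alpha)\cong s^{\pp m}$ with $s\subset S$.

Starting from~$D_0$, repeat this step until $P$ is exhausted, taking unions at limit
stages. As $X[-]$ turns increasing unions into colimits, the lemma follows.
\end{proof}

\begin{proposition}\label{principle}
For each multi-index~$n$, let $\K_n$ be a weakly saturated class in $\Sigma_n\C$. Suppose
that $\Sigma_n\cdot_{\Sigma_m}\K_m\subset\K_n$ whenever $m$ refines~$n$. Then the property
``$s^{\pp n}\in\K_n$ for all $n$ and all $s\subset S$'' is stable under saturation.
\end{proposition}

\begin{proof}
The property passes from~$S$ to the class of all retracts of maps in~$S$, because
$s\mapsto s^{\pp n}$ is a functor. It passes to the class of all pushouts by
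Lemma~\ref{pushouts}, and to the class of all transfinite compositions by
Lemma~\ref{orbits}. It also passes to increasing unions of classes, since the families~$s$
are finite. Iterate the three enlargements along the ordinals. Any set of maps in the
union of all stages lies in a single stage, so this union is $\cof(S)$.
\end{proof}

\begin{theorem}[{\cite[\S4.3]{PS}}]\label{main}
Let $S$ be a class of maps in a symmetric monoidal model category~$\C$.
\begin{enumerate}[(i)]
\item\label{m-flat} Suppose that $\C$ is pretty small and left proper and that $S$ is
symmetric h-monoidal. If $S$ is symmetric flat with respect to~$\Y$, then so is $\cof(S)$.
\item\label{m-h} Suppose that $\C$ is pretty small. If $S$ is symmetric h-monoidal, then
so is $\cof(S)$. The acyclic version holds if $\C$ is also left proper.
\item\label{m-oid} If $S$ is (acyclic) $\Y$-symmetroidal, then so is $\cof(S)$.
\item\label{m-power} If $S$ consists of (acyclic) power cofibrations, then so does
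$\cof(S)$.
\end{enumerate}
In particular, under the respective hypotheses, $\C$ is symmetric flat, symmetric
h-monoidal, $\Y$-symmetroidal, or freely powered as soon as the defining conditions hold
for classes of generating (acyclic) cofibrations.
\end{theorem}

\begin{proof}
Let $\HH$ be a weakly saturated class of squares. The classes
$\K_n=\bigcap_{y\in\Y_n}T_y^{-1}(\HH)$ are weakly saturated, and they are compatible with
induction by~\eqref{projection}. By Proposition~\ref{principle}, the following property
of~$S$ is stable under saturation:
\begin{equation}\label{star}
  T_y(s^{\pp n})\in\HH\quad\text{for all $n$, all $y\in\Y_n$, and all $s\subset S$.}
\end{equation}

(\ref{m-flat}): Let $\HH$ be the class of h-squares, which is weakly saturated by
Lemma~\ref{squares}(\ref{sq-sat}). By Lemma~\ref{squares}(\ref{sq-conv}), the hypotheses
imply~\eqref{star} for~$S$. Hence \eqref{star} holds for $\cof(S)$, and
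Lemma~\ref{squares}(\ref{sq-corner}) gives the claim.

(\ref{m-h}): Keep the same~$\HH$. By Lemma~\ref{squares}(\ref{sq-h}), symmetric
h-monoidality is property~\eqref{star} for $\Y_n=\{\id_Y\mid Y\in\Sigma_n\C\}$. The
acyclic version asks in addition for symmetric flatness with respect to
$\Y_n=\{\emptyset\to Y\mid Y\in\Sigma_n\C\}$, and this is covered by~(\ref{m-flat}).

(\ref{m-oid}): This is property~\eqref{star} for the class~$\HH$ of
Lemma~\ref{squares}(\ref{sq-cof}).

(\ref{m-power}): Let $\K_n$ be the class of projective (acyclic) cofibrations. By
Lemma~\ref{external}, $s^{\pp n}\in\K_n$ for all multi-indices~$n$ and all $s\subset S$.
Now apply Proposition~\ref{principle}.
\end{proof}

\begin{remark}\label{comparison}
In~\cite{PS}, part~(\ref{m-flat}) assumes that $\Y$ consists of weak equivalences, and
both halves of~(\ref{m-h}) assume left properness. Dropping the first assumption is what
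makes the acyclic half of~(\ref{m-h}) a case of~(\ref{m-flat}).
\end{remark}

\begin{remark}\label{restriction}
Closure of~$\Y$ under restriction is not stated in~\cite{PS}. The proof there uses it when
the hypothesis is applied to $y\pp_{\Sigma_m}-$ for $y\in\Y_n$. It holds for the classes
considered there, such as underlying weak equivalences, underlying cofibrations, and
$\{\emptyset\to1\}$.

Without it the statement is false. Take chain complexes over $k=\mathbf F_3$ and the
symmetric h-monoidal class $S=\{0\to k\}$. Let $E\to k$ be a projective resolution over
$k[\Sigma_3]$, and let $\sgn$ be the sign representation of~$\Sigma_2$. Let $\Y$ consist
of the single weak equivalence $y=(E\to k)\otimes\sgn$, placed at $n=(3,2)$. Then $S$ is
symmetric flat with respect to~$\Y$, because $\sgn_{\Sigma_2}=0$. For the family
$f=(0\to k,\,0\to k^2)\subset\cof(S)$, however,
\[
  y\pp_{\Sigma_n}f^{\pp n}=(E_{\Sigma_3}\to k)\otimes\Lambda^2(k^2).
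\]
This is not a weak equivalence, as $H_3(\Sigma_3;k)\ne0$. In the same way, the single map
$0\to\sgn$ placed at $n=(2)$ violates the acyclic case of~(\ref{m-oid}).
\end{remark}

\section{Transfer and left Bousfield localization}\label{sec-app}

We finish by carrying symmetric h-monoidality and symmetric flatness to other model
structures. For transfer we follow the deduction in \cite[\S5]{PS}.

\begin{corollary}
Let $F\colon\C\rightleftarrows\D:U$ be an adjunction of symmetric monoidal model
categories, with $F$ strong symmetric monoidal and $\D$ pretty small. Suppose that $U$
creates weak equivalences and that the images under~$F$ of the (acyclic) cofibrations
of~$\C$ generate those of~$\D$. Suppose also that $U$ preserves finite colimits and that
there is a natural isomorphism $U(Y\otimes FA)\cong UY\otimes A$. If $\C$ is symmetric
h-monoidal, then so is~$\D$. If $\C$ is in addition symmetric flat, then so is~$\D$.
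\end{corollary}

\begin{proof}
We have $U(y\pp_{\Sigma_n}(Fs)^{\pp n})\cong Uy\pp_{\Sigma_n}s^{\pp n}$ for every~$y$,
including $y\colon\emptyset\to Y$. The functor~$U$ reflects h-cofibrations, since it
preserves pushouts and creates weak equivalences. So the generators of~$\D$ inherit the
properties in question. By Theorem~\ref{main}(\ref{m-h}), the cofibrations of~$\D$ are
symmetric h-monoidal. In particular they are h-cofibrations, so $\D$ is left proper. Now
the acyclic half of Theorem~\ref{main}(\ref{m-h}) and Theorem~\ref{main}(\ref{m-flat})
apply.
\end{proof}

For localization, the factorization used in \cite[\S6]{PS} for flatness also yields
h-monoidality. As in that proof, we work with cofibrantly generated projective model
structures. The homotopy orbits and tractability assumptions used there are not needed.

\begin{proposition}
Let $\D$ be a cofibrantly generated symmetric monoidal model structure on the monoidal
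category~$\C$, with the same cofibrations and a larger class of weak equivalences. If $\C$
is symmetric flat, then so is~$\D$. If $\D$ is symmetric flat and $\C$ is symmetric
h-monoidal, then $\D$ is symmetric h-monoidal.
\end{proposition}

\begin{proof}
Assume that $\C$ or $\D$ is symmetric flat. Let $u=s^{\pp n}$ for a family~$s$ of
cofibrations, let $z$ be a map in $\Sigma_n\C$, and suppose that $z$ or~$u$ is a weak
equivalence of~$\D$. The projective model structure on $\Sigma_n\D$ exists
\cite[Theorem~11.6.1]{Hirschhorn}. Factor $z=qc$ in it, with $c$ a cofibration and $q$ an
acyclic fibration. Then $z\pp_{\Sigma_n}u$ is a pushout of $c\pp_{\Sigma_n}u$ followed by
$q\pp_{\Sigma_n}u$. The latter is a weak equivalence of~$\D$ by symmetric flatness, since
$q$ is an acyclic fibration in both $\C$ and~$\D$. The map $c\pp_{\Sigma_n}u$ lifts
against every fibration~$p$ of~$\D$, because $\langle u,p\rangle$ is a fibration of~$\D$
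and either it or~$c$ is acyclic. Hence $z\pp_{\Sigma_n}u$ is a weak equivalence of~$\D$.
This proves the first claim.

Taking $z\colon\emptyset\to Y$ shows that $Y\otimes_{\Sigma_n}s^{\pp n}$ is a weak
equivalence of~$\D$ whenever $s$ consists of acyclic cofibrations of~$\D$. It remains to
see that an h-cofibration of~$\C$ is one of~$\D$. Every weak equivalence of~$\D$ is an
acyclic cofibration of~$\D$ followed by a weak equivalence of~$\C$, and cobase change
along an h-cofibration of~$\C$ preserves both kinds of maps.
\end{proof}

\end{document}
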